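\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{Exact tricritical point of spins coupled to bosons in ion crystals of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapped ions can realize an isotropic $XY$ model whose total magnetization displaces one or more collective phonons. For the nearest-neighbor chain, free fermions give a first-order transition to a polarized state with coherent phonons. Here, we determine the order of this transition on every Bravais lattice, for ferromagnetic couplings of any summable range and in the presence of a magnetic field. The transition is continuous if the spin-boson coupling obeys $\lambda\le 1/(4G)$, where $G$ is the lattice Green function at the origin, and it is first order otherwise. The tricritical point and the continuous part of the phase boundary are thus known exactly, although the spin model is not integrable. At zero field the transition is first order on every lattice, with an explicit lower bound on the jump. The proof rests on a sharp inequality for hard-core bosons, which implies that the leading dilute-gas formula bounds their energy from below at every density.
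\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Spins coupled to a collective boson offer a simple setting in which two interactions compete to fix the order of a quantum phase transition. The boson mediates an attraction of infinite range, which favors a sudden polarization of the whole sample, while the exchange between the spins opposes it. Trapped ions are well suited to the study of this competition. Laser forces generate spin couplings of tunable range \cite{porras,deng}, in both linear and planar crystals \cite{britton,monroe}, and the boson is a vibration that can be measured directly.

Giorgi, Paganelli, and Galve \cite{giorgi} proposed such a simulation for the nearest-neighbor $XY$ chain at zero field. They found a jump from the half-filled ground state to a polarized one, accompanied by a coherent phonon, at the coupling $\lambda=2/\pi$. Once the phonon is eliminated, their model is an $XY$ chain with an infinite-range Ising term \cite{suzuki}. In a field, this chain saturates discontinuously however weak the attraction is \cite{goncalves}. Solutions are also known for periodically modulated \cite{delima}, anisotropic \cite{zunkovic}, and Heisenberg \cite{hormann,chen} chains. All of them use free fermions or the Bethe ansatz. Neither tool applies to higher dimensions or to the power-law couplings of real ion crystals.

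Without integrability, the usual approach is an expansion around the polarized state. The flipped spins form a gas of hard-core bosons \cite{matsubara}, whose energy at low density $\rho$ is fixed by two-body scattering \cite{batyev}. Such expansions have been proved for the Bose gas in the continuum \cite{dyson,ly,fs} and, recently, on three-dimensional lattices \cite{mnw}. They hold as $\rho\to0$, so they cannot exclude that a continuous transition is preempted by a jump to a finite density, a possibility discussed for related models in Ref.~\cite{hormann}. The lower bounds of Refs.~\cite{dls,suto} hold at finite density, but they miss the two-body term at small $\rho$.

Here, we prove that the two-body term is a strict lower bound on the energy at every density, with no error term. To our knowledge this bound is new. It settles the order of the transition to the polarized state in any dimension and for any summable ferromagnetic coupling. The answer involves one number, the Green function $G$ of the random walk generated by the couplings: the transition is first order if and only if $4\lambda G>1$. The chain is a case with $G=\infty$. We also show that the zero-field discontinuity of Ref.~\cite{giorgi} survives on every lattice.

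Section~\ref{II} introduces the model and reduces it to a problem for hard-core bosons. The energy bounds are proved in Sec.~\ref{III} and give the phase diagram in Sec.~\ref{IV}. Section~\ref{V} deals with zero field, and Sec.~\ref{VI} summarizes the results and what remains open.

\section{Crystals of trapped ions and collective phonons}\label{II}

We consider the effective Hamiltonian of Ref.~\cite{giorgi} on a general lattice, and we keep the magnetic field $B$ that was tuned to zero there:
\begin{eqnarray}
H&=&-\sum_{i<j}J_{ij}(\sigma_i^+\sigma_j^-+H.c.)-BS\nonumber\\
&&+\sum_n\omega_n a_n^\dag a_n+\sum_n\frac{g_n}{\sqrt N}(a_n^\dag+a_n)S,
\label{H}
\end{eqnarray}
where $S=\sum_i\sigma_i^z$. The sites of the Bravais lattice are labeled by $\mathbb Z^d$. The couplings satisfy
\begin{equation}
J(x)=J(-x)\ge0,\qquad 0<z\equiv\sum_xJ(x)<\infty,
\end{equation}
with $J(0)=0$. We use a periodic box of $N=\ell^d$ sites, with $J_{ij}=\sum_{y\in\mathbb Z^d}J(i-j+\ell y)$ for $i\ne j$ and $J_{ii}=0$. The row sum $z_N=\sum_jJ_{ij}\le z$ tends to $z$. The chain of Ref.~\cite{giorgi} has $z=2$, its opposite sign of $J$ being removed by a rotation of every second spin.

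Since $S$ is conserved, the phonons can be displaced exactly \cite{giorgi}. This replaces the second line of Eq.~(\ref{H}) by free oscillators plus the term $-\lambda S^2/N$, with
\begin{equation}
\lambda=\sum_n g_n^2/\omega_n .
\end{equation}
Let $b_i=\sigma_i^+$, $n_i=b_i^\dag b_i$, and $M=\sum_in_i=(N-S)/2$. The operators $b_i$ commute with each other and obey $b_i^2=0$ and $[b_i^\dag,b_j]=\delta_{ij}(2n_i-1)$. If the density of flipped spins is $\rho=M/N$, mode $n$ is in a coherent state of amplitude $-(g_n/\omega_n)\sqrt N(1-2\rho)$. A jump of the magnetization $1-2\rho$ is therefore also a jump of the phonon amplitude.

The exchange term equals $T-z_NM$, where
\begin{equation}
T=\sum_{i,j}L_{ij}b_i^\dag b_j,\qquad L_{ij}=z_N\delta_{ij}-J_{ij}.
\end{equation}
The eigenvectors of $L$ are plane waves, with eigenvalues $\epsilon(k)=\sum_xJ(x)(1-\cos k\cdot x)$. We define
\begin{equation}
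G(s)=\int\frac{d^dk}{(2\pi)^d}\frac1{\epsilon(k)+s},\quad G=G(0),\quad\kappa=\frac1G,
\label{green}
\end{equation}
the integral being over the Brillouin zone. The random walk with jump rates $J(x)$ is recurrent exactly when $G=\infty$ \cite{spitzer}, and then $\kappa=0$. Since $\epsilon$ has mean $z$ and is not constant, Jensen's inequality gives $\kappa<z$.

Let $e(\rho)$ be the lowest eigenvalue of $T/N$ at density $\rho$ in the thermodynamic limit. By the standard subadditivity argument \cite{ruelle}, the limit exists, is uniform in $\rho$, and is convex and continuous. As $e\ge0$ and $e(0)=0$, it is also nondecreasing. Measured from the polarized state $\rho=0$, the energy per site of Eq.~(\ref{H}) is
\begin{equation}
f(\rho)=e(\rho)-4\lambda\rho^2+\nu\rho,\qquad\nu=2B+4\lambda-z .
\label{f}
\end{equation}
The ground-state density is found by minimizing $f$ on $[0,1]$.

\section{Energy of the flipped spins}\label{III}

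The function $e(\rho)$ is not known in general. We will establish two of its properties,
\begin{equation}
e(\rho)>\kappa\rho^2\qquad\text{for all }0<\rho\le1,
\label{lower}
\end{equation}
and
\begin{equation}
\lim_{\rho\to0}e(\rho)/\rho^2=\kappa .
\label{dilute}
\end{equation}
The second is the expected dilute limit \cite{batyev,mnw}, $\kappa/4\pi$ being the scattering length on the simple cubic lattice. The first is the new ingredient.

We begin with a statement about finite systems. \emph{For every positive definite Hermitian $N\times N$ matrix $X$, every state of $N$ spins satisfies}
\begin{equation}
\sum_{i,j}X_{ij}\langle b_i^\dag b_j\rangle\ \ge\ \frac{\langle M\rangle^2}{\tr X^{-1}} .
\label{main}
\end{equation}
The proof combines a susceptibility bound with an on-site sum rule, as in Refs.~\cite{dls,kls}. There the susceptibility bound comes from reflection positivity, which requires half filling and special lattices. We obtain it instead by minimizing over a classical shift of each $b_i$, a step related to the method of approximating Hamiltonians \cite{bogoliubov}.

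For $\mu\ge0$ and $m\in\mathbb C^N$, let
\begin{eqnarray}
H_\mu(m)&=&\sum_{i,j}X_{ij}(b_i-m_i)^\dag(b_j-m_j)-\mu M,\nonumber\\
P(\mu)&=&-\min_{m,\ \|\psi\|=1}\langle\psi|H_\mu(m)|\psi\rangle .
\end{eqnarray}
For given $\psi$ the unique best choice is $m_i=\langle b_i\rangle$, so the minimum exists by compactness. The function $P$ is convex and Lipschitz, and the vacuum shows that $P\ge0$ and $P(0)=0$.

Fix a minimizing pair $(\psi,m)$, and from now on take averages in $\psi$. Wherever $P$ is differentiable, $P'(\mu)=\langle M\rangle$. With $\tilde b_i=b_i-m_i$ and $\mathcal H=H_\mu(m)+P(\mu)$, we have
\begin{equation}
\mathcal H\ge0,\qquad\mathcal H\psi=0,\qquad\langle\tilde b_i\rangle=0 .
\label{first}
\end{equation}

Next, we vary the state and the shift together. Given any vector $\eta$, define $q\in\mathbb C^N$ by
\begin{equation}
q_j=\langle\eta|\tilde b_j|\psi\rangle+\langle\psi|\tilde b_j|\eta\rangle .
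\label{q}
\end{equation}
For every real $t$, the operator
\begin{equation}
H_\mu(m+tq)+P=\mathcal H-t(q^\dag X\tilde b+\tilde b^\dag Xq)+t^2q^\dag Xq
\end{equation}
is nonnegative, by the definition of $P$. By Eqs.~(\ref{first}) and (\ref{q}), its expectation value in the vector $\psi+t\eta$ is $t^2(\langle\eta|\mathcal H|\eta\rangle-q^\dag Xq)+O(t^3)$. Hence
\begin{equation}
q^\dag Xq\le\langle\eta|\mathcal H|\eta\rangle .
\label{stab}
\end{equation}

We apply this to $\eta_i=\zeta_i\tilde b_i\psi$, where the phase $\zeta_i$ is chosen so that $\zeta_i^2m_i^2=-|m_i|^2$, and call $q^{(i)}$ the corresponding vector (\ref{q}). Because $b_i^2=0$, we have $\langle\tilde b_i^2\rangle=-m_i^2$. Therefore
\begin{equation}
q^{(i)}_i=\bar\zeta_i\big(\langle n_i\rangle-|m_i|^2\big)-\zeta_im_i^2=\bar\zeta_i\langle n_i\rangle .
\label{onsite}
\end{equation}
The right-hand side of Eq.~(\ref{stab}) follows from the commutator
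\begin{equation}
[\mathcal H,b_i]=(2n_i-1)\sum_jX_{ij}\tilde b_j+\mu b_i .
\label{comm}
\end{equation}
Using Eq.~(\ref{first}) and $b_i^\dag(2n_i-1)=-b_i^\dag$, we find
\begin{eqnarray}
\langle\eta_i|\mathcal H|\eta_i\rangle&=&\langle b_i^\dag[\mathcal H,b_i]\rangle\nonumber\\
&=&\mu\langle n_i\rangle-\sum_jX_{ij}\langle\tilde b_i^\dag\tilde b_j\rangle .
\end{eqnarray}
The sum of these quantities over $i$ is $-\langle H_\mu(m)\rangle=P$. It follows that
\begin{equation}
\sum_iq^{(i)\dag}Xq^{(i)}\le P .
\label{sum}
\end{equation}

By the Cauchy-Schwarz inequality, $|q_i|^2\le(X^{-1})_{ii}\,q^\dag Xq$ for any $q$. Combining this with Eqs.~(\ref{onsite}) and (\ref{sum}), and using Cauchy-Schwarz again in the sum over $i$, we obtain for almost every $\mu$
\begin{equation}
P'(\mu)=\sum_i\langle n_i\rangle\le\sqrt{P(\mu)\,\tr X^{-1}} .
\end{equation}
For any $\delta>0$, the derivative of $\sqrt{P+\delta}$ is then at most $\frac12\sqrt{\tr X^{-1}}$. Integrating from $\mu=0$ and letting $\delta\to0$ gives
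\begin{equation}
P(\mu)\le\tfrac14\mu^2\,\tr X^{-1}.
\label{P}
\end{equation}
Finally, the admissible choice $m=0$ shows that every state obeys
\begin{equation}
\sum_{i,j}X_{ij}\langle b_i^\dag b_j\rangle\ge\mu\langle M\rangle-P(\mu).
\label{legendre}
\end{equation}
Taking $\mu=2\langle M\rangle/\tr X^{-1}$ completes the proof of Eq.~(\ref{main}).

This inequality has a compact form in terms of the one-body density matrix $\gamma_{ji}=\langle b_i^\dag b_j\rangle$. The choice $X=(\gamma+\delta)^{-1/2}$, with $\delta\to0$, yields
\begin{equation}
\tr\sqrt\gamma\ \ge\ \tr\gamma .
\label{pauli}
\end{equation}
For fermions this is a trivial consequence of $\gamma\le1$. Hard-core bosons obey it too, even though an eigenvalue of $\gamma$ can be of order $N$ \cite{toth,tennie}. Equality holds in every state with definite site occupations.

We now set $X=L+s$ with $s>0$. In the thermodynamic limit Eq.~(\ref{main}) becomes
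\begin{equation}
e(\rho)\ge\frac{\rho^2}{G(s)}-s\rho ,
\label{es}
\end{equation}
and $s\to0$ gives $e(\rho)\ge\kappa\rho^2$. It remains to exclude equality. If $\kappa=0$ this is immediate: $sG(s)\to0$ by dominated convergence, so the right-hand side of Eq.~(\ref{es}) is positive for small $s$.

If $\kappa>0$, we use the fact that long waves cannot saturate the Cauchy-Schwarz inequality. Assume $s\le z/5$ and $\mu\le2z$. Let $D$ be the matrix whose $i$th column is $\zeta_iq^{(i)}$. Equations (\ref{onsite}) and (\ref{sum}) read
\begin{equation}
\tr D=\langle M\rangle,\qquad\tr D^\dag XD\le P .
\end{equation}
To bound the operator norm of $X^{1/2}D$, take real numbers $c_i$ and apply Eq.~(\ref{stab}) to $\eta=\sum_ic_i\eta_i$, for which $q=\sum_ic_iq^{(i)}$. With $O=\sum_ic_i\zeta_ib_i$, Eq.~(\ref{first}) gives
\begin{equation}
q^\dag Xq\le\langle O^\dag\mathcal HO+O\mathcal HO^\dag\rangle=\langle[O^\dag,[\mathcal H,O]]\rangle .
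\label{double}
\end{equation}
Let $r=\sum_j|X_{ij}|\le2z+s$. By Eq.~(\ref{comm}) and $\|\tilde b_j\|\le2$, the norm of $[b_j^\dag,[\mathcal H,b_i]]$ is $|X_{ij}|$ for $j\ne i$, and at most $2\mu+4r$ for $j=i$. The right-hand side of Eq.~(\ref{double}) is therefore at most $(2\mu+5r)|c|^2\le15z|c|^2$. A complex vector can be split into its real and imaginary parts, and the phases $\zeta_i$ do not affect the norm. Thus $\|X^{1/2}D\|^2\le30z$.

In the basis of plane waves, put $\tau_k=|\langle k|X^{1/2}D|k\rangle|$ and $x_k=\epsilon(k)+s$. Then $\sum_k\tau_k^2\le P$, $\tau_k\le\sqrt{30z}$, and
\begin{eqnarray}
P'&\le&\sum_k\frac{\tau_k}{\sqrt{x_k}}
=\sum_k\left[\frac{\tau_k^2}\mu+\frac\mu{4x_k}-\frac1\mu\Big(\frac\mu{2\sqrt{x_k}}-\tau_k\Big)^2\right]\nonumber\\
&\le&\frac P\mu+\frac\mu4\tr X^{-1}-\mu\sum_kR(x_k,\mu),
\end{eqnarray}
where
\begin{equation}
R(x,\mu)=\left[\max\Big(0,\frac1{2\sqrt x}-\frac{\sqrt{30z}}\mu\Big)\right]^2 .
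\end{equation}
This is a bound on the derivative of $P/\mu$, a function that vanishes as $\mu\to0$ by Eq.~(\ref{P}). We integrate it up to $\mu=2\kappa\rho\le2z$ and insert the result in Eq.~(\ref{legendre}). Letting $N\to\infty$ and then $s\to0$, we obtain
\begin{equation}
e(\rho)\ge\kappa\rho^2+2\kappa\rho\int\frac{d^dk}{(2\pi)^d}\int_0^{2\kappa\rho}\!R(\epsilon(k),\mu)\,d\mu .
\end{equation}
The integral is positive because $\epsilon$ is continuous and $\epsilon(0)=0$. This proves Eq.~(\ref{lower}).

For Eq.~(\ref{dilute}) we need a matching upper bound, which follows from a Jastrow state in the spirit of Ref.~\cite{dyson}. Let $v$ be an even function of finite support with $0\le v\le1$ and $v(0)=1$, and set $V=\sum_xv(x)$. To each set $Y$ of flipped spins we assign the amplitude
\begin{equation}
\phi(Y)\propto w^{|Y|/2}\prod_{\{x,y\}\subset Y}[1-v(x-y)],\qquad w>0 .
\end{equation}
Then $b_i\phi=\sqrt w\,F_i\phi$, with $F_i=\prod_x[1-v(i-x)n_x]$. Since $0\le F_i\le1$, in this state $\langle n_x\rangle\le w$, and $\langle n_xn_y\rangle\le w^2$ for $x\ne y$. Moreover,
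\begin{equation}
\langle n_i\rangle=w\langle F_i^2\rangle\ge w(1-2wV).
\end{equation}
The energy is $\langle T\rangle=\frac w2\sum_{i,j}J_{ij}\langle(F_i-F_j)^2\rangle$, and
\begin{equation}
|F_i-F_j|\le\sum_xn_x|v(i-x)-v(j-x)| .
\end{equation}
We square this inequality and separate the diagonal terms. Since $e$ is convex and nondecreasing, the limit $N\to\infty$ gives, for small $w$,
\begin{equation}
e(w-2w^2V)\le w^2\int\frac{d^dk}{(2\pi)^d}\,\epsilon(k)|\hat v(k)|^2+2zV^2w^3 .
\label{upper}
\end{equation}
Consider now $\hat v=1/[G(s)(\epsilon+s)]$, for which the integral is at most $1/G(s)$. This $v$ is even and has $v\le v(0)=1$. It is nonnegative because $(z+s-J)^{-1}$ is a series of nonnegative terms. Truncating it to a large box changes the integral arbitrarily little. Letting $w\to0$, then removing the truncation, and finally letting $s\to0$, we find $\limsup e(\rho)/\rho^2\le\kappa$. Together with Eq.~(\ref{lower}), this is Eq.~(\ref{dilute}).

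\section{Critical properties}\label{IV}

According to Eq.~(\ref{f}), the polarized state is a ground state exactly when $\nu\ge\nu_s$, where
\begin{equation}
\nu_s=\sup_{0<\rho\le1}\left[4\lambda\rho-\frac{e(\rho)}\rho\right].
\label{nus}
\end{equation}
For $\nu>\nu_s$ it is the only minimum of $f$. The saturation field is thus $B_s=(z-4\lambda+\nu_s)/2$. Equation (\ref{dilute}) shows that $\nu_s\ge0$.

Let us first take $4\lambda\le\kappa$. By Eq.~(\ref{lower}), the bracket in Eq.~(\ref{nus}) is negative for all $\rho>0$. Hence $\nu_s=0$, and $\rho=0$ is the only minimum of $f$ at $\nu=0$. Since $f$ is continuous, every minimum tends to zero as $\nu\to0^-$, and there is no jump. If $4\lambda<\kappa$, a minimum must satisfy $f\le0$, so that $\rho\le|\nu|/(\kappa-4\lambda)$. In this range Eq.~(\ref{dilute}) gives $f=[\kappa-4\lambda+o(1)]\rho^2-|\nu|\rho$. Therefore
\begin{equation}
1-\langle\sigma^z\rangle=\frac{2(B_s-B)}{\kappa-4\lambda}\,[1+o(1)]
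\label{slope}
\end{equation}
as $B$ approaches $B_s$ from below.

Suppose instead that $4\lambda>\kappa$. By Eq.~(\ref{dilute}) the bracket is positive at small $\rho$, so $\nu_s>0$. For $\nu<\nu_s$ every minimum has $f<0$, and Eq.~(\ref{lower}) then implies
\begin{equation}
\rho>\frac\nu{4\lambda-\kappa}.
\label{jump}
\end{equation}
The density jumps to zero from a value of at least $\nu_s/(4\lambda-\kappa)$. Any density $\rho_*>0$ that coexists with the polarized state satisfies $e(\rho_*)<4\lambda\rho_*^2$. By the strict inequality (\ref{lower}), $\rho_*$ must tend to zero as $4\lambda$ decreases to $\kappa$.

We have proved the following. \emph{For every lattice and every coupling allowed in Sec.~\ref{II}, the transition to the polarized state is continuous if $\lambda\le\lambda_t$ and first order if $\lambda>\lambda_t$. In the first case it occurs exactly at $B_s=z/2-2\lambda$, and in the second at a strictly larger field. The jump vanishes at the tricritical point}
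\begin{equation}
\lambda_t=\frac1{4G},\qquad B_t=\frac12\left(z-\frac1G\right).
\label{tri}
\end{equation}

In particular, an arbitrarily weak coupling to the phonon makes the transition first order if and only if the random walk is recurrent. This contains the known behavior of the chain \cite{goncalves} and extends it to all planar lattices with couplings of finite range. On the three cubic lattices, $zG$ is given by Watson's integrals \cite{watson}, which lead to the values in Table~\ref{tab}.

For ion crystals one has approximately $J(x)=|x|^{-\alpha}$. If $d<\alpha<d+2$, then $\epsilon(k)$ is of order $|k|^{\alpha-d}$ at small $k$. It is of order $k^2\ln(1/|k|)$ at $\alpha=d+2$, and of order $k^2$ beyond. Thus $\lambda_t>0$ precisely for $1<\alpha<2$ in a linear crystal, and for $2<\alpha<4$ in a planar one. In the dipolar case $\alpha=3$, a linear crystal always saturates discontinuously, whereas a planar crystal has a tricritical point at a finite coupling.

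\begin{table}
\caption{Tricritical point (\ref{tri}) for unit nearest-neighbor couplings. The cubic entries follow from $zG=1.516386$, $1.393204$, and $1.344661$ \cite{watson}. The last column is the jump of the magnetization at zero field, from Eq.~(\ref{dm}) except for the chain, where it is known exactly \cite{giorgi}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Lattice&$z$&$\lambda_t$&$B_t$&Jump at $B=0$\\
\hline
chain&2&0&1&$1$\\
square&4&0&2&$\ge0.11$\\
triangular&6&0&3&$\ge0.07$\\
simple cubic&6&0.9892&1.0216&$\ge0.20$\\
bcc&8&1.4355&1.1289&$\ge0.19$\\
fcc&12&2.2310&1.5379&$\ge0.14$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The transition at zero field}\label{V}

We return to the setting of Ref.~\cite{giorgi}, in which $B=0$ and $\lambda$ is varied. Flipping all spins shows that $f(\rho)=f(1-\rho)$. The two polarized states, with opposite phonon amplitudes, are ground states for $\lambda\ge\lambda_c$, where
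\begin{equation}
4\lambda_c=\sup_{0<\rho\le1/2}\frac{z\rho-e(\rho)}{\rho(1-\rho)}\le2z-\kappa .
\end{equation}
The upper bound follows from Eq.~(\ref{lower}). Equation (\ref{jump}) will give a jump as soon as we know that $4\lambda_c>z$.

To show this we use a twisted state, of the kind employed in spin squeezing \cite{kitagawa} and in improvements of product states \cite{anshu}. Let $\Pi_j=(\sigma_j^y+\sigma_j^z)/\sqrt2$ and $Q_j=(\sigma_j^y-\sigma_j^z)/\sqrt2$. We act on the state polarized along $x$ with
\begin{equation}
U=\exp\Big(-\frac i2\sum_{j<l}\theta_{jl}\Pi_j\Pi_l\Big),\qquad\theta_{jl}=\frac{J_{jl}}{2z_N}.
\end{equation}
Conjugation by $U$ leaves $\Pi_j$ unchanged and multiplies $\sigma_j^x+iQ_j$ by $\exp(i\sum_l\theta_{jl}\Pi_l)$. For $j\ne l$, it follows that $\langle\Pi_j\Pi_l\rangle=0$ and
\begin{eqnarray}
\langle Q_j\Pi_l\rangle&=&\sin\theta_{jl}\prod_{p\ne j,l}\cos\theta_{jp},\nonumber\\
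\langle\sigma_j^x\sigma_l^x\mp Q_jQ_l\rangle&=&\prod_{p\ne j,l}\cos(\theta_{jp}\pm\theta_{lp})\equiv C_\pm .
\end{eqnarray}
Put $\Theta=\sum_p\theta_{jp}^2$. All the angles above are at most 1 in modulus, so each product of cosines is at least one minus half the sum of the squared angles. Since $\theta_{jp}\ge0$, this gives
\begin{eqnarray}
\langle\sigma_j^x\sigma_l^x+\sigma_j^y\sigma_l^y\rangle&=&\tfrac34C_-+\tfrac14C_++\tfrac12\langle Q_j\Pi_l+\Pi_jQ_l\rangle\nonumber\\
&\ge&1-\Theta+\theta_{jl}(1-\Theta/2).
\end{eqnarray}
Summing with the weights $J_{jl}$, we find that the exchange energy per site is at most $-(z+\Delta)/4$ as $N\to\infty$, where
\begin{equation}
\Delta=\frac{z_2}{4z}\left(1-\frac{z_2}{4z^2}\right)>0,\qquad z_2=\sum_xJ(x)^2 .
\end{equation}
The term $-\lambda S^2/N$ can only lower the energy further, while the polarized states have energy $-\lambda$ per site. Hence
\begin{equation}
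z+\Delta\le4\lambda_c\le2z-\kappa .
\label{bracket}
\end{equation}

For $\lambda<\lambda_c$, Eq.~(\ref{jump}) applies with $\nu=4\lambda-z$, both to $\rho$ and to $1-\rho$. Letting $\lambda$ increase to $\lambda_c$, we conclude that \emph{on every lattice the zero-field transition is first order, and $|\langle\sigma^z\rangle|$ reaches 1 through a jump of at least}
\begin{equation}
\frac{2(4\lambda_c-z)}{4\lambda_c-\kappa}\ \ge\ \frac{2\Delta}{\Delta+z-\kappa}.
\label{dm}
\end{equation}
The amplitude of each phonon jumps by at least the same fraction of its saturation value.

\section{Conclusions}\label{VI}

We have determined the order of the transition to the polarized state for $XY$ spins coupled to collective phonons, on any Bravais lattice and for any summable ferromagnetic coupling. The tricritical point (\ref{tri}), the continuous part of the phase boundary, and the slope (\ref{slope}) of the magnetization are exact, and they depend only on the one-magnon dispersion. The discontinuity found in Ref.~\cite{giorgi} for the chain persists on all these lattices, and it can be detected through the phonon in the same way.

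The results follow from Eq.~(\ref{main}), or equivalently Eq.~(\ref{pauli}), which constrains every state of hard-core bosons. Its proof uses neither translation invariance nor the signs of the couplings, so it also provides energy bounds for finite, inhomogeneous, or frustrated crystals.

Some properties of the chain are not recovered in general. The first-order line, including the zero-field coupling $\lambda_c$, is bounded rather than computed. We have not shown that the magnetization vanishes for all $\lambda<\lambda_c$ at zero field, and we have treated only zero temperature.

\begin{thebibliography}{99}
\bibitem{porras} D. Porras and J. I. Cirac, Phys. Rev. Lett. \textbf{92}, 207901 (2004).
\bibitem{deng} X.-L. Deng, D. Porras, and J. I. Cirac, Phys. Rev. A \textbf{72}, 063407 (2005).
\bibitem{britton} J. W. Britton \emph{et al.}, Nature \textbf{484}, 489 (2012).
\bibitem{monroe} C. Monroe \emph{et al.}, Rev. Mod. Phys. \textbf{93}, 025001 (2021).
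\bibitem{giorgi} G. L. Giorgi, S. Paganelli, and F. Galve, Phys. Rev. A \textbf{81}, 052118 (2010).
\bibitem{suzuki} M. Suzuki, J. Phys. Soc. Jpn. \textbf{21}, 2140 (1966).
\bibitem{goncalves} L. L. Gon\c{c}alves, A. P. Vieira, and J. P. de Lima, arXiv:cond-mat/0008230.
\bibitem{delima} J. P. de Lima and L. L. Gon\c{c}alves, arXiv:0805.1753.
\bibitem{zunkovic} B. \v{Z}unkovi\v{c} and P. Ribeiro, arXiv:2310.09803.
\bibitem{hormann} M. H\"ormann, arXiv:2606.26081.
\bibitem{chen} X. Chen, Y. Wang, and J. Wu, arXiv:2611.35856.
\bibitem{matsubara} T. Matsubara and H. Matsuda, Prog. Theor. Phys. \textbf{16}, 569 (1956).
\bibitem{batyev} E. G. Batyev and L. S. Braginskii, Sov. Phys. JETP \textbf{60}, 781 (1984).
\bibitem{dyson} F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
\bibitem{ly} E. H. Lieb and J. Yngvason, Phys. Rev. Lett. \textbf{80}, 2504 (1998).
\bibitem{fs} S. Fournais and J. P. Solovej, Ann. Math. \textbf{192}, 893 (2020).
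\bibitem{mnw} N. Mokrza\'nski, M. Napi\'orkowski, and J. Wojtkiewicz, arXiv:2602.16566.
\bibitem{dls} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978).
\bibitem{suto} A. S\"ut\H{o}, arXiv:cond-mat/0011334.
\bibitem{spitzer} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed. (Springer, New York, 1976).
\bibitem{ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{kls} T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. \textbf{61}, 2582 (1988).
\bibitem{bogoliubov} N. N. Bogoliubov, Jr., \emph{A Method for Studying Model Hamiltonians} (Pergamon, Oxford, 1972).
\bibitem{toth} B. T\'oth, J. Stat. Phys. \textbf{65}, 373 (1991).
\bibitem{tennie} F. Tennie, V. Vedral, and C. Schilling, arXiv:1707.07004.
\bibitem{watson} G. N. Watson, Q. J. Math. \textbf{10}, 266 (1939).
\bibitem{kitagawa} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
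\bibitem{anshu} A. Anshu, D. Gosset, and K. Morenz, arXiv:2003.14394.
\end{thebibliography}

\end{document}
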